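\documentclass[10pt,aps]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\cN}{{\cal N}}
\newcommand{\cK}{{\cal K}}

\begin{document}

\title{\bf Survival and decay of entanglement in multi-event horizon spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We investigate which entangled states of a scalar field survive particle creation by both horizons of the Schwarzschild-de Sitter spacetime, and how much entanglement is left. We answer the first question for every pure Kruskal state of finitely many modes. With an opaque membrane between the horizons, the accessible state is either separable or one-copy distillable. For one mode per horizon it is separable precisely when the Bargmann function of the initial state is $f_A(z_A)f_B(z_B)e^{\lambda z_Az_B}$, with $|\lambda|^2$ at most the product of the two thermal occupation numbers. In particular, no entangled pure state with finitely many particles becomes separable at finite temperatures. The criterion extends to the four dimensional Unruh state with arbitrary greybody factors, when both scattered waves are detected. We then prove that, for one mode per horizon and outside the low temperature regime, the negativity of every state is at most an absolute constant times $(1-e^{-\omega/T_H})(1-e^{-\omega/T_C})$. The Bell state attains this product up to a constant factor, and the factor tends to the Bessel value $K_0(2)$ as the black hole mass goes to zero. In the effective temperature description, we find the exact mass below which lost entanglement reappears.
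\end{abstract}
\maketitle

\section{Introduction}\label{S1}
\noindent
An observer confined to one side of a horizon sees thermal particles, and these degrade the entanglement that he or she shares with a partner~\cite{FM}. When both partners are exposed to such particles, the outcome depends on the state. A two-mode squeezed state becomes separable at finite temperatures~\cite{AFE}. The same `sudden death' was reported for the bosonic Bell state $|00\rangle+|11\rangle$, though not for $|01\rangle+|10\rangle$~\cite{RO}. The underlying channel is the quantum-limited amplifier of quantum optics, where several families of non-Gaussian states are known to be more robust than Gaussian ones~\cite{NMC,SIS,FZ,FT}. Closest to our work, Nha, Milburn and Carmichael~\cite{NMC} showed that a state whose Husimi function has a zero, once mixed with the vacuum on a balanced beam splitter, stays entangled under arbitrarily large equal gains.

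The Schwarzschild-de Sitter (SdS) spacetime realises this two-sided problem naturally, since its black hole and cosmological horizons radiate at different temperatures~\cite{GH}. Bhattacharya and Joshi~\cite{BJ} studied one Bell state in it numerically, in $1+1$ dimensions. They found that the entanglement decreases as the black hole gets hotter if the horizons are separated by an opaque membrane, and that it increases if they are assigned a single effective temperature. Later work has treated Gaussian states~\cite{WuG}, particular states of Dirac fields~\cite{Liu,WuN,WH} and one-sided degradation~\cite{LMT}. As far as we know, two basic questions have remained open for bosons. Exactly which states lose their entanglement? And how much entanglement can any state keep when both horizons are hot? For the second, the general bound of~\cite{HW} uses only one of the two temperatures.

In the next section we bring the accessible states, with or without the membrane, into a common form. In Sec.~\ref{S3} we derive a necessary and sufficient separability criterion for all pure Kruskal states. It shows that sudden death is confined to one explicit family, which does not contain the Bell state, contrary to~\cite{RO}. In Sec.~\ref{S4} we show that the largest negativity that survives is of the order of the {\it product} of the two inverse gains, and we find the exact asymptotics for the state of~\cite{BJ}. In Sec.~\ref{S5} we apply these results to the effective temperature. We work in Planck units.

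\section{The basic setup}\label{S2}
\noindent
For $0<3M\sqrt\Lambda<1$, the function $-g_{tt}=1-2M/r-\Lambda r^2/3$ of the SdS metric has two positive zeros $r_H<r_C$, the black hole and cosmological horizons, and a negative zero $r_U$. We write $\kappa_i=|\partial_rg_{tt}(r_i)|/2$ and $T_i=\kappa_i/2\pi$. To a free scalar mode of Killing frequency $\omega>0$ and a surface gravity $\kappa$ we associate
\begin{equation}
x=e^{-2\pi\omega/\kappa},\qquad n=\frac{x}{1-x},\qquad G=1+n=\frac1{1-x}.
\end{equation}
The Kruskal vacuum is $|0\rangle_\kappa=G^{-1/2}\sum_k x^{k/2}|k,k\rangle$, where the entries refer to the accessible mode $a$ and its inaccessible partner $\tilde a$. As in~\cite{FM,BJ}, Kruskal particles are created by $c^\dagger=\sqrt G\,a^\dagger-\sqrt n\,\tilde a$. Any pure state of this mode is $f(c^\dagger)|0\rangle_\kappa$, where the Bargmann function $f$ is entire and has unit norm with respect to $d\mu=e^{-|z|^2}d^2z/\pi$~\cite{Barg}. States with finitely many particles correspond to polynomials.

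We have $a^\dagger=\sqrt G\,c^\dagger+\sqrt n\,d$, where $d=\sqrt G\,\tilde a-\sqrt n\,a^\dagger$ commutes with $c^\dagger$ and annihilates $|0\rangle_\kappa$. Hence $f(c^\dagger)|0\rangle_\kappa=f(a^\dagger/\sqrt G)|0\rangle_\kappa$, and tracing out the partner gives
\begin{equation}
\rho=f(a^\dagger/\sqrt G)\,\tau\,f(a^\dagger/\sqrt G)^\dagger,\qquad \tau=G^{-1}x^{a^\dagger a}.
\label{rho}
\end{equation}
We call this channel $\Phi_G$. In terms of the unnormalised coherent states $|z)=e^{\bar za^\dagger}|0\rangle$,
\begin{equation}
(z|\rho|w)=G^{-1}f(z/\sqrt G)\,\overline{f(w/\sqrt G)}\,e^{xz\bar w},
\label{one}
\end{equation}
first for polynomials and then, by continuity, for all $f$. Setting $z=w$ shows that $\Phi_G$ simply dilates the Husimi function $e^{-|z|^2}(z|\rho|z)$ by $\sqrt G$. Thus it is covariant under displacements, and $\Phi_G\Phi_{G'}=\Phi_{GG'}$.

Let two observers A and B now hold finitely many modes each, and write $z=(z_A,z_B)$. All the states that we consider have a kernel of the form
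\begin{equation}
\cK(z,w)=(z|\rho|w)=F(z)\overline{F(w)}\,e^{z^TX\bar w},\qquad
X=\begin{pmatrix}X_A&Y\\ Y^\dagger&X_B\end{pmatrix}>0,
\label{K}
\end{equation}
with $F$ entire. This covers three situations.

(i) In the Gibbons-Hawking setup of~\cite{GH,BJ}, a membrane separates A, who faces the black hole, from B, who faces the cosmological horizon. By Eq.~(\ref{one}), $X$ is diagonal with entries $x_H$ and $x_C$, and $F(z)\propto f(G^{-1/2}z)$, where $G$ is the diagonal matrix of gains.

(ii) In $3+1$ dimensions without a membrane, we take the Unruh state, in which the waves leaving each past horizon are in the Kruskal vacuum of that horizon, e.g.~\cite{Brum}. For each $(\omega,l,m)$, a unitary $2\times2$ matrix $S$ scatters these two waves into the waves reaching the two future horizons, which A and B detect. The greybody factor is the transmission probability in $S$. Scattering replaces $z$ by $S^Tz$, so that $F(z)\propto f(G^{-1/2}S^Tz)$ and $X=S\,{\rm diag}(x_H,x_C)S^\dagger$. In general $Y\neq0$.

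(iii) Sharp frequencies are not essential. Let $f$ be a polynomial in the creation operators of wave packets $v_j$ with compact frequency support in $(0,\infty)$. The state is then the same polynomial in the accessible creation operators of the packets $SG^{-1/2}v_j$, acting on the vacuum, where $S=1$ if there is a membrane. Let A and B keep the modes spanned by their respective components of these packets. On those modes the vacuum is a phase invariant Gaussian state with a strictly positive occupation matrix, so Eq.~(\ref{K}) holds again.

\section{The Kruskal states and their separability}\label{S3}
\noindent
Let $\rho^\Gamma$ denote the partial transpose. We call $\rho$ one-copy distillable if local projections onto two dimensional subspaces can leave an entangled two-qubit state; all such states are distillable~\cite{HHH}. Writing $|u|_A^2=u^TX_A\bar u$ and $|v|_B^2=v^TX_B\bar v$, we wish to establish the following.

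{\it A state of the form (\ref{K}) satisfies $\rho^\Gamma\geq0$ if and only if there are entire functions $F_A$, $F_B$ and a matrix $J$ such that
\begin{equation}
F(z)=F_A(z_A)F_B(z_B)\,e^{z_A^TJz_B},\qquad 2|u^TJv|\leq|u|_A^2+|v|_B^2\quad \text{for all }u,v.
\label{crit}
\end{equation}
If this fails, $\rho$ is one-copy distillable. If it holds, and either $Y=0$ or each observer has a single mode, $\rho$ is separable.}

Suppose first that $\rho$ is not one-copy distillable. Project A onto the span of $|p),|p')$ and B onto the span of $|q),|q')$. The result has a positive partial transpose, and the Cauchy-Schwarz inequality gives
\begin{equation}
|(p,q|\rho|p',q')|^2\leq(p,q'|\rho|p,q')\,(p',q|\rho|p',q).
\end{equation}
Two-point tests of this kind are well known, e.g.~\cite{Gabriel,Callus}. Our observation is that on the states (\ref{K}) they are complete. When we insert Eq.~(\ref{K}), the terms containing $Y$ are $2{\rm Re}(p^TY\bar q'+p'^TY\bar q)$ in both exponents. They cancel and leave
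\begin{equation}
|F(p,q)F(p',q')|\leq e^{E}\,|F(p,q')F(p',q)|,\qquad E=\tfrac12|p-p'|_A^2+\tfrac12|q-q'|_B^2 .
\label{cross}
\end{equation}
Fix $(p',q')$ with $F(p',q')\neq0$ and consider the cross ratio
\begin{equation}
R(p,q)=\frac{F(p,q)F(p',q')}{F(p,q')F(p',q)}.
\label{R}
\end{equation}
Eq.~(\ref{cross}), together with its version with $q$ and $q'$ exchanged, gives $e^{-E}\leq|R|\leq e^E$ wherever the denominator is nonzero. By Riemann's extension theorem $R$ extends to an entire function without zeros. Thus $R=e^h$, with $h$ entire, $h(p',q')=0$ and $|{\rm Re}\,h|\leq E$. The Borel-Carath\'eodory inequality shows that $h$ is a polynomial of degree at most two. Since $R=1$ for $p=p'$ and for $q=q'$, the polynomial vanishes on both these subspaces, and hence $h=(p-p')^TJ(q-q')$. Solving Eq.~(\ref{R}) for $F(p,q)$ gives the factorisation in Eq.~(\ref{crit}). The bound $|{\rm Re}\,h|\leq E$ gives the inequality.

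Conversely, suppose that Eq.~(\ref{crit}) holds. Transposing B exchanges $z_B$ and $\bar w_B$ in the kernel, so that
\begin{equation}
(z|\rho^\Gamma|w)=\tilde F(z)\overline{\tilde F(w)}\,e^{z^T\tilde X\bar w},\qquad
\tilde F(z)=F_A(z_A)\overline{F_B(\bar z_B)}\,e^{z_A^TYz_B},\qquad
\tilde X=\begin{pmatrix}X_A&J\\ J^\dagger&X_B^T\end{pmatrix}.
\end{equation}
The inequality in Eq.~(\ref{crit}) says that $\tilde X\geq0$. The kernel is therefore positive, and $\rho^\Gamma\geq0$.

To prove separability we use a Gaussian mixture, as is done for Gaussian states in~\cite{Simon,WW}. Suppose that $\xi=(\xi_A,\xi_B)$ is a centred complex Gaussian vector with $\mathbb E\,\xi\xi^\dagger=X$, and that the off-diagonal block of $W=\mathbb E\,\xi\xi^T$ is $J$. The Gaussian integral gives
\begin{equation}
\cK(z,w)=\mathbb E\,F_\xi(z)\overline{F_\xi(w)},\qquad F_\xi(z)=F(z)\,e^{z^T\xi-z^TWz/2}.
\label{mix}
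\end{equation}
The factor $e^{z_A^TJz_B}$ cancels in $F_\xi$, which is thus a product. By Tonelli's theorem $\mathbb E\|F_\xi\|^2=\Tr\rho=1$, so almost every $F_\xi$ is normalisable, and Eq.~(\ref{mix}) is a separable decomposition.

It remains to find $\xi$. If $Y=0$, take $(\xi_A,\bar\xi_B)$ circularly symmetric with covariance $\tilde X$. If each observer has one mode, rotate the phases of $z_A$ and $z_B$ so that $y=Y/\sqrt{X_AX_B}$ and $j=J/\sqrt{X_AX_B}$ lie in $[0,1]$. Put $\xi_A=\sqrt{X_A}(u+iv_A)$ and $\xi_B=\sqrt{X_B}(u+iv_B)$, with real Gaussian variables such that $u$ is independent of $(v_A,v_B)$ and
$$
\mathbb E\,u^2=\frac{y+j}2,\qquad \mathbb E\,v_A^2=\mathbb E\,v_B^2=1-\frac{y+j}2,\qquad \mathbb E\,v_Av_B=\frac{y-j}2 .
$$
Such variables exist because $\max(y,j)\leq1$, and they have the required moments. This completes the proof.

Let us now apply the criterion to the Gibbons-Hawking states. Here $Y=0$, so bound entanglement never arises, for any number of modes. For one mode per horizon, $\rho$ is separable if and only if
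\begin{equation}
f(z_A,z_B)=f_A(z_A)f_B(z_B)\,e^{\lambda z_Az_B},\qquad |\lambda|^2\leq n_Hn_C .
\label{death}
\end{equation}
Thus the only entangled pure states that suffer sudden death are two-mode squeezed states dressed with local particle additions, and the threshold does not depend on the dressing. For $f_A=f_B=1$ we recover the Gaussian threshold~\cite{AFE}; see also~\cite{Chen} for photon-added Gaussian states.

Normalisability forces $|\lambda|<1$. Indeed, average the norm integral over $(z_A,z_B)\to(e^{i\varphi}z_A,e^{-i\varphi}z_B)$. By Jensen's formula and the concavity of the logarithm, the average of $|f_Af_B|^2$ is at least a positive constant times $|z_A|^{2k}|z_B|^{2l}$, where $k$ and $l$ are the orders of vanishing at the origin. The squared norm of $z_A^kz_B^le^{\lambda z_Az_B}$ is at least $\sum_m|\lambda|^{2m}$. Hence all the states of this family are separable once $n_Hn_C\geq1$, that is, once
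\begin{equation}
e^{-\omega/T_H}+e^{-\omega/T_C}\geq1 .
\end{equation}
A pure two-mode state that is still entangled at one such pair of temperatures is distillable at {\it all} finite temperatures.

If $F$ is a polynomial, the cross ratio (\ref{R}) is rational, and Eq.~(\ref{crit}) can hold only with $J=0$. Therefore, in the presence of the membrane, {\it every entangled pure state with finitely many particles is one-copy distillable at all finite temperatures}. This holds for any number of modes or wave packets. It includes the state of~\cite{BJ},
\begin{equation}
|\psi\rangle=\frac{|0_{\kappa_H},0_{\kappa_C}\rangle+|1_{\kappa_H},1_{\kappa_C}\rangle}{\sqrt2},\qquad f=\frac{1+z_Az_B}{\sqrt2}.
\label{Bell}
\end{equation}
With accelerations in place of the surface gravities, this is the state for which sudden death was reported in~\cite{RO}. We shall exhibit negative directions of its partial transpose explicitly in Sec.~\ref{S4}.

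Without the membrane, the state (\ref{Bell}) has $F\propto1+\ell_1(z)\ell_2(z)$, with two independent linear forms. If this were $F_AF_B$, neither factor could have a linear term. One of them would then be constant, since the total degree is two, and this contradicts the independence. Hence the Bell state is distillable for every mass, frequency, multipole and greybody factor.

The zeros of $F$ also protect multipartite entanglement. Let the modes on either side of the membrane be divided among several observers, and let the polynomial $f$ not factorise across any division of the observers into two groups. Suppose that $\rho$ lies in the closed convex hull of pure states, each of which does factorise across some division. Then $\rho$ is an average of such states with respect to a probability measure~\cite{HSW}. Since $\cK(z,z)=0$ at the zeros of $F$, almost every member of this average vanishes on a countable dense set of zeros, and hence on all of them. Let $g_1(z_1)g_2(z_2)\not\equiv0$ be such a member. The zero set of an irreducible factor $P$ of $F$ is an irreducible analytic set, so one of the two functions, say $g_1$, vanishes on it. If $P$ depended on $z_2$, then $P(z_1,\cdot)$ would have a zero for generic $z_1$, and $g_1$ would vanish identically. Thus each $P$ involves only one group, and $F$ factorises, a contradiction. Genuine multipartite entanglement of finite-particle pure states, such as the bosonic GHZ and W states, therefore survives at all finite temperatures. (For the use of such factorisations in the study of pure states, see~\cite{LFW}.)

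\section{The negativity and the rate of degradation}\label{S4}
\noindent
We now keep the membrane and give each observer one mode, with gains $G_A,G_B>1$. For a Hermitian trace class operator $Q$, let $\nu(Q)=\max_{0\leq\Pi\leq1}(-\Tr\Pi Q)$ be the trace of its negative part. This functional is convex, positively homogeneous and decreasing in $Q$. The negativity $\cN=\nu(\rho^\Gamma)$ cannot increase under local channels, and the logarithmic negativity is $\log(1+2\cN)$~\cite{VW}. The bound of~\cite{HW} for a single amplifier gives $\cN\leq1/\max(n_A,n_B)$. We shall prove that the two suppressions in fact multiply.

{\it There is an absolute constant $c_0$ such that every initial state, pure or mixed, satisfies
\begin{equation}
\cN\leq\frac{c_0}{G_AG_B}\qquad\text{whenever }\max(n_A,n_B)\geq2 .
\label{upper}
\end{equation}
For the Bell state (\ref{Bell}),
\begin{equation}
\cN\geq\frac1{700\,G_AG_B}\quad\text{for all gains},\qquad G_AG_B\,\cN\to K_0(2)\approx0.114
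\label{lower}
\end{equation}
as $n_A\to\infty$, with $n_B$ tending to any finite positive value.}

Some restriction is needed in Eq.~(\ref{upper}), because the initial negativity can be arbitrarily large. Without loss of generality we take $n_A\geq n_B$.

We begin with the lower bound. Using $a^\dagger\tau_A^{1/2}=x_A^{-1/2}\tau_A^{1/2}a^\dagger$ and its analogue for the mode $b$ of B in Eq.~(\ref{rho}), we have for the Bell state
\begin{equation}
\rho^\Gamma=\tfrac12\,\tau^{1/2}H\tau^{1/2},\qquad H=1+\frac{a^\dagger b+ab^\dagger}{\sqrt{n_An_B}}+\frac{a^\dagger a\,b^\dagger b}{n_An_B},\qquad \tau=\tau_A\otimes\tau_B .
\end{equation}
For each integer $N\geq2\sqrt{n_An_B}$, let $\sigma_N$ be the larger root of $\sigma n_A+n_B/\sigma=N$. Put $\theta=\sigma_Nn_A/N$, so that $N^2\theta(1-\theta)=n_An_B$, and take the unit vector
$$
|u_N\rangle=\frac1{\sqrt{N!}}\left(\sqrt\theta\,a^\dagger-\sqrt{1-\theta}\,b^\dagger\right)^N|0,0\rangle .
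$$
In this vector $\langle a^\dagger b+ab^\dagger\rangle=-2N\sqrt{\theta(1-\theta)}$ and $\langle a^\dagger a\,b^\dagger b\rangle=N(N-1)\theta(1-\theta)$. Hence
\begin{equation}
\langle u_N|H|u_N\rangle=-\frac1N,\qquad
\langle u_N|\tau^{-1}|u_N\rangle=G_AG_B\left(1+\frac\theta{n_A}+\frac{1-\theta}{n_B}\right)^N\leq G_AG_B\,e^{\sigma_N+1/\sigma_N}.
\end{equation}
Thus $\rho^\Gamma$ is negative on $\tau^{-1/2}|u_N\rangle$ for every such $N$. These vectors have different particle numbers and are orthogonal. Taking $\Pi$ to project onto their span gives
\begin{equation}
\cN\geq\frac1{2G_AG_B}\sum_{N\geq2\sqrt{n_An_B}}\frac{e^{-\sigma_N-1/\sigma_N}}N .
\label{sum}
\end{equation}

Suppose that $n_B\geq1$ and let $s=n_A+n_B\geq2$. For $N\geq s$ we have $\sigma_N\geq1$, and $n_A\geq n_B$ then implies $\sigma_N+1/\sigma_N\leq2N/s$. The sum in Eq.~(\ref{sum}) is therefore at least
$$
\int_{s+1}^\infty e^{-2t/s}\,\frac{dt}t\geq\int_3^\infty e^{-t}\,\frac{dt}t>0.013 .
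$$
If a gain is below two, we raise it to two by a further local amplification. This cannot increase $\cN$, and it multiplies $G_AG_B$ by at most four. The first part of Eq.~(\ref{lower}) follows. Next let $n_A\to\infty$ at fixed $n_B$. Then $\sigma_N-N/n_A\to0$, uniformly for $N/n_A$ in compact subsets of $(0,\infty)$. Recognising a Riemann sum, we obtain
\begin{equation}
\liminf\,G_AG_B\,\cN\geq\frac12\int_0^\infty e^{-\sigma-1/\sigma}\,\frac{d\sigma}\sigma=K_0(2).
\label{liminf}
\end{equation}

For the upper bound we need an estimate of how close to its zeros a Bargmann function can carry weight. Writing $Df=f'-\bar zf$ and $(\cdot)_+$ for the positive part, we claim that there is an absolute constant $c_1$ with
\begin{equation}
\int\left(t|Df|^2-|f|^2\right)_+d\mu\leq c_1t^2\int|f|^2d\mu
\label{lemma}
\end{equation}
for all $t>0$ and all entire $f$ of finite norm. Integration by parts gives $\int|Df|^2d\mu=\int|f|^2d\mu$, so we may assume $t\leq1/4$.

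For any $z_0$, let $g(z)=f(z_0+z)e^{-\bar z_0z-|z_0|^2/2}$. The functions $|g|^2e^{-|z|^2}$ and $|Dg|^2e^{-|z|^2}$ are the translates by $z_0$ of those of $f$. On the unit disc,
$$
t|Dg|^2-|g|^2\leq2t|g'|^2-\tfrac12|g|^2,
$$
which is positive only where $|g|<2\sqrt t\,|g'|$. Scale $g$ for the moment so that $\max_{|z|\leq8}|g|=1$. Then $|g'|\leq1$ on the unit disc. For $k\geq0$, let $\Omega_k$ be the part of that disc where $|g|<2\sqrt t\,|g'|$ and $2^{-k-1}<|g'|\leq2^{-k}$.

Suppose that $\Omega_k$ is not empty and let $|w|\leq1$. Cauchy's estimate on a unit circle around a point of $\Omega_k$ gives a point $z_1$ with $|z_1|\leq2$ and $|g(z_1)-w|>2^{-k-1}$. On $|z-z_1|\leq6$ we have $|g-w|\leq2$. By Jensen's formula, $g-w$ has at most $k+2$ zeros in $|z-z_1|\leq3$, and hence in the unit disc. Thus $g$ maps $\Omega_k$ at most $(k+2)$-to-one into a disc of radius $2\sqrt t\,2^{-k}\leq1$. Since $|g'|^2$ is the Jacobian of this map,
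$$
\int_{\Omega_k}|g'|^2\,d^2z\leq4\pi t\,(k+2)\,4^{-k}.
$$
We sum over $k$, undo the scaling and bound the maximum by the mean value inequality. This gives, with absolute constants,
$$
\int_{|z|\leq1}\left(t|Dg|^2-|g|^2\right)_+d\mu\leq c'\,t^2\max_{|z|\leq8}|g|^2\leq c''\,t^2\int_{|z|\leq9}|g|^2d\mu .
$$
Integrating over $z_0$ proves Eq.~(\ref{lemma}).

Next, let $|k,\zeta\rangle$ be the $k$-particle state displaced by $\zeta$. For $\epsilon=1/n<1$, the amplifier has the diagonal representation (cf.~\cite{CG})
\begin{equation}
\Phi_G(Q)=(1+\epsilon)\int\frac{d^2\zeta}\pi\sum_{k\geq0}(-\epsilon)^k\langle k,\zeta|Q|k,\zeta\rangle\;|0,\sqrt G\zeta\rangle\langle0,\sqrt G\zeta| .
\label{P}
\end{equation}
For the vacuum this is the usual representation of $\tau$ by coherent states. By covariance it holds for all coherent states, whose projectors span a dense subspace of the trace class. Both sides are continuous in the trace norm, because $\int|k,\zeta\rangle\langle k,\zeta|\,d^2\zeta/\pi=1$ for every $k$. Hence Eq.~(\ref{P}) holds in general.

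By convexity it suffices to prove Eq.~(\ref{upper}) for a pure initial state $|\chi\rangle$. Define the vectors $\phi_k(\zeta)=\langle k,\zeta|_A\,|\chi\rangle$ of B. They satisfy $\int\|\phi_k\|^2d^2\zeta/\pi=1$. We apply Eq.~(\ref{P}) to A, with $\epsilon_A=1/n_A\leq1/2$, and note that transposition maps coherent states to coherent states. Dropping the positive terms $k=2,4,\dots$ and bounding the terms $k=3,5,\dots$ by their traces, we obtain
\begin{equation}
\cN\leq(1+\epsilon_A)\left[I(\epsilon_A)+2\epsilon_A^3\right],\qquad
I(t)=\int\frac{d^2\zeta}\pi\;\nu\!\left(\Phi_{G_B}\big(\phi_0\phi_0^\dagger-t\,\phi_1\phi_1^\dagger\big)\right).
\label{I}
\end{equation}
Clearly $I(t)\leq t$. This proves Eq.~(\ref{upper}) if $n_B<2$.

Now let $\epsilon=1/n_B\leq1/2$. The function $I$ is convex and vanishes at zero, so
\begin{equation}
I(\epsilon_A)\leq\frac{\epsilon_A}{\epsilon}\,I(\epsilon).
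\label{convex}
\end{equation}
This step reduces unequal temperatures to equal ones. We apply Eq.~(\ref{P}) to B and put $\phi_{kl}(\zeta,\eta)=\langle l,\eta|\phi_k(\zeta)\rangle$, each of which has unit norm with respect to $d^2\zeta\,d^2\eta/\pi^2$. The terms of order $\epsilon^2$ and higher have total weight at most $2\epsilon^2/(1-\epsilon)\leq4\epsilon^2$. Thus
\begin{equation}
I(\epsilon)\leq(1+\epsilon)\left[\int\frac{d^2\zeta\,d^2\eta}{\pi^2}\left(\epsilon|\phi_{10}|^2+\epsilon|\phi_{01}|^2-|\phi_{00}|^2\right)_++4\epsilon^2\right].
\end{equation}
Up to the common factor $e^{-(|\zeta|^2+|\eta|^2)/2}$, the functions $\phi_{00}$, $\phi_{10}$ and $\phi_{01}$ are $f$, $D_Af$ and $D_Bf$ at $(z_A,z_B)=(\bar\zeta,\bar\eta)$, where $f$ is the Bargmann function of $|\chi\rangle$. The integrand is at most
$$
\tfrac12\left(2\epsilon|\phi_{10}|^2-|\phi_{00}|^2\right)_++\tfrac12\left(2\epsilon|\phi_{01}|^2-|\phi_{00}|^2\right)_+ .
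$$
Applying Eq.~(\ref{lemma}) to each term in the relevant variable gives $I(\epsilon)\leq6(c_1+1)\epsilon^2$. Eqs.~(\ref{I}) and (\ref{convex}) now bound $\cN$ by an absolute constant times $1/(n_An_B)$. This proves Eq.~(\ref{upper}).

Finally, we show that Eq.~(\ref{liminf}) is sharp. Let $Q_k=\Phi_{G_B}(\phi_k\phi_k^\dagger)$, and let $\Pi_t$ project onto the negative part of $Q_0-tQ_1$. Then $\nu(Q_0-tQ_1)\leq t\,\Tr\Pi_tQ_1$ and $\Tr\Pi_tQ_0\leq t\,\Tr Q_1$. Every weak limit point of $\Pi_t$ as $t\to0$ is therefore supported on the kernel of $Q_0$, and so is at most the projector $\Pi_0$ onto that kernel. Since $\Tr Q_1$ is integrable, Fatou's lemma and Eq.~(\ref{I}) give, at fixed $n_B$,
\begin{equation}
\limsup_{n_A\to\infty}\,n_A\,\cN\leq\int\frac{d^2\zeta}\pi\,\Tr\Pi_0Q_1 .
\end{equation}
For the Bell state, with $z=\bar\zeta$, the Bargmann functions of $\phi_0$ and $\phi_1$ are
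$$
\phi_0(w)=\frac{e^{-|z|^2/2}}{\sqrt2}\,(1+zw),\qquad \phi_1(w)=\frac{e^{-|z|^2/2}}{\sqrt2}\,\big(w-\bar z(1+zw)\big).
$$
By Eq.~(\ref{rho}), the kernel of $Q_0$ is that of $1+\bar zb/\sqrt{G_B}$. For $z\neq0$ it is spanned by the coherent state $|{-\sqrt{G_B}/z})$. Eq.~(\ref{one}) then gives
$$
\Tr\Pi_0Q_1=\frac{e^{-|z|^2-1/|z|^2}}{2G_B|z|^2},
$$
whose integral is $K_0(2)/G_B$. This matches Eq.~(\ref{liminf}). Since $\cN$ is monotone in $n_B$, the limit is unchanged if $n_B$ converges to a positive value instead of being fixed. This completes the proof of Eq.~(\ref{lower}).

For the Bell state $\cN\leq1/2$ also covers the temperatures excluded from Eq.~(\ref{upper}). Its negativity thus lies between two absolute multiples of $(1-e^{-\omega/T_H})(1-e^{-\omega/T_C})$ over the whole range of $M$, $\Lambda$ and $\omega$. As $M\to0$ at fixed $\Lambda$ and $\omega$, we have $\kappa_H\sim1/4M$ and $\kappa_C\to\sqrt{\Lambda/3}$, and hence
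\begin{equation}
\cN\sim8\pi K_0(2)\,M\omega\left(1-e^{-2\pi\omega\sqrt{3/\Lambda}}\right).
\label{hot}
\end{equation}
The negativity studied numerically in~\cite{BJ} therefore vanishes linearly in the mass, and no other initial state of the two modes can make it vanish more slowly.

\section{The effective temperature and the critical mass}\label{S5}
\noindent
In the second description of~\cite{BJ}, both observers use a vacuum of the same squeezed form, with $\kappa$ replaced by $\kappa_U=(\kappa_C^{-1}-\kappa_H^{-1})^{-1}$. We take this vacuum as given and trace out one member of each pair. The results above then apply with $n_A=n_B=n_U$. Writing $\varrho=|r_U|$, we have
\begin{equation}
M=\frac{\varrho(\Lambda\varrho^2-3)}6,\qquad \kappa_U=\frac{\Lambda\varrho^2-1}{2\varrho},\qquad \sqrt{\frac3\Lambda}<\varrho<\frac2{\sqrt\Lambda}.
\label{param}
\end{equation}
Both functions increase with $\varrho$, so $\kappa_U$ rises from $\sqrt{\Lambda/3}$ to $3\sqrt\Lambda/4$ as $M$ grows. Since gains compose, the state at a larger mass arises from that at a smaller mass by local channels. This accounts for the monotonic behaviour observed in~\cite{BJ}. Eq.~(\ref{lower}) adds a lower bound for the Bell state that is uniform in the mass,
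\begin{equation}
\cN\geq\frac1{700}\left(1-e^{-8\pi\omega/(3\sqrt\Lambda)}\right)^2 .
\end{equation}

The criterion of Sec.~\ref{S3} determines the fate of all pure two-mode states. Those not of the form $f_Af_Be^{\lambda z_Az_B}$ are distillable for every mass. Those of this form with $\lambda\neq0$ are entangled precisely when $|\lambda|>n_U$, that is, when
$$
\kappa_U<\kappa_\star=\frac{2\pi\omega}{\ln(1+1/|\lambda|)}.
$$
If $\sqrt{\Lambda/3}<\kappa_\star<3\sqrt\Lambda/4$, Eq.~(\ref{param}) gives the critical mass
\begin{equation}
M_\star=\frac{\varrho_\star(\Lambda\varrho_\star^2-3)}6,\qquad \varrho_\star=\frac{\kappa_\star+\sqrt{\kappa_\star^2+\Lambda}}\Lambda .
\end{equation}
The state is separable for $M\geq M_\star$ and distillable for $M<M_\star$. With the Gibbons-Hawking states the behaviour is the opposite. There $n_Hn_C$ tends to zero in the Nariai limit $3M\sqrt\Lambda\to1$ and diverges as $M\to0$. By Eq.~(\ref{death}), the same states are entangled near the Nariai limit and separable for small black holes.

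\section{Discussion}
\noindent
We have determined which pure Kruskal states stay entangled when both observers are exposed to horizon radiation. Particle creation leaves the zeros of the Bargmann function intact up to a linear change of variables, and any zero set that ties the two observers together keeps the state distillable. For a single mode the corresponding statement about nonclassicality goes back to~\cite{LB,NMC}. In the absence of such zeros only a Gaussian correlation is left, and it disappears at the threshold (\ref{crit}). The amount of entanglement that survives is controlled by the neighbourhood of the same zeros. This leads to the product law (\ref{upper}), which the Bell state saturates up to a constant.

Our results have a definite scope. They concern the Kruskal modes used in~\cite{FM,BJ}, and, as in those works, they compare stationary backgrounds and do not follow a dynamical evaporation. The separability criterion assumes a pure initial state and, without the membrane, that both scattered waves are detected. An unobserved wave adds thermal noise, which removes the zeros, and one then meets the noisy channels of~\cite{SIS,FZ,FT}. For $Y\neq0$ and several modes per observer, we have characterised distillability but have not excluded bound entanglement. The product law is proved for one mode per observer with the membrane, and our estimate of $c_0$ is far from optimal. It would be interesting to find the best constant and its dependence on the number of modes.

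\end{document}
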